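\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BS}{\mathrm{B\!S}}
\newcommand{\Fp}{\mathcal{F}_+^3}
\newcommand{\FF}{\mathcal{F}^3}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of Pinelis's exact inequalities\\ for sums of asymmetric random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\BS_1,\dots,\BS_n$ be independent standardized Bernoulli random variables with parameter $p$, and let $f$ and $f''$ be nondecreasing and convex. Pinelis found the least exponent $m=m_*(p)$ for which $\E f(c_1\BS_1+\dots+c_n\BS_n)$ is always Schur-concave in $(c_1^{2m},\dots,c_n^{2m})$, and he deduced binomial bounds for supermartingales whose differences have bounded asymmetry. We give a short, self-contained proof of his main theorem, including the exactness of $m_*(p)$ and the supermartingale bounds. The main step compares $f''$ with one of its chords. The threshold then comes from the Cauchy--Schwarz inequality, in the form $2m_*(p)-1=\max\{1,\,1/(p+\sqrt{p(1-p)})\}$.
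\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 60E15; secondary 60G42, 60G50, 26D15.

\noindent\emph{Keywords and phrases:} generalized moments, Schur-concavity, Bernoulli sums, supermartingales, bounded asymmetry.

\tableofcontents

\section{Introduction}\label{intro}

Consider a weighted sum $c_1\varepsilon_1+\dots+c_n\varepsilon_n$ of independent random signs, with $c_1^2+\dots+c_n^2$ fixed. By results of Whittle (1960) \cite{whittle} and Eaton (1970) \cite{eaton}, the generalized moment
\[
\E f(c_1\varepsilon_1+\dots+c_n\varepsilon_n)
\]
is largest when the weights are equal, for a class of functions that includes $f(x)=|x|^\alpha$ with $\alpha\ge3$. Comparisons of this kind yield tail bounds that improve the exponential ones of Hoeffding (1963) \cite{hoeff}; see Pinelis (1994) \cite{pin94} and Bentkus (2004) \cite{bentkus}. For a more recent extension of Eaton's method to symmetric three-point distributions, see Havrilla and Tkocz (2020) \cite{HT}.

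For summands skewed to the right, the quadratic mean of the weights must be replaced by a power mean of some higher order $2m$. Pinelis (2007) \cite{pin07} determined exactly which $m$ are admissible. His proof, the only earlier one known to us, rests on fourteen lemmas. (Our descriptions and numbering follow the February 2006 preprint of \cite{pin07}.) It first approximates $f$ by mixtures of the functions $(x-t)_+^3$ and affine functions, where $x_+:=\max(x,0)$. For $(x-t)_+^3$, the relevant derivative is a piecewise quadratic function with four nonzero pieces and three further parameters. The sign of the hardest piece is found through six successive differentiations.

Here we work with $f$ directly. The same derivative is a combination of the integrals of a shift of $f''$ over three adjacent intervals. A chord of $f''$ bounds the middle integral from above and the outer two from below, and the Cauchy--Schwarz inequality finishes the estimate. This is Lemma~\ref{lem:chord}, the new ingredient of the paper. It removes both the approximation of $f$ and the piece-by-piece analysis, and it shows which $f$ to use for exactness.

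The remaining ideas are borrowed. The reduction to two summands, followed by differentiation, is as in \cite{eaton,pin07}. Testing exactness near equal weights with a function $(x-t)_+^3$, and replacing supermartingale differences one at a time, are as in \cite{pin07}. The quadratic majorant in Lemma~\ref{lem:step} goes back to Bennett (1962) \cite{bennett}; cf.\ \cite{hoeff,bentkus}. Comparison with a chord is the standard device behind inequalities of Hermite--Hadamard type and Ohlin's lemma; see Szostok (2015) \cite{szostok}. No result of these papers is used in the proofs.

\section{Statements of the results and discussion}\label{results}

Fix $p\in(0,1)$ and put $q:=1-p$. Let $\BS_1,\BS_2,\dots$ be independent random variables (r.v.'s), each equal to $\sqrt{q/p}$ with probability $p$ and to $-\sqrt{p/q}$ with probability $q$. They have mean $0$ and variance $1$. Put
\[
\Fp:=\{f\in C^2(\R)\colon f\text{ and }f''\text{ are nondecreasing and convex}\}.
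\]
This convex cone is preserved by the substitutions $x\mapsto\lambda x+x_0$ with $\lambda>0$. The threshold found in \cite{pin07} is
\[
m_*(p):=
\begin{cases}
\dfrac{1+p+2p^2}{2(\sqrt{pq}+2p^2)}&\text{if }p\le\frac12,\\[2mm]
1&\text{if }p\ge\frac12.
\end{cases}
\]
For $m>0$ and $c_1,\dots,c_n\ge0$, write
\[
s^{(m)}:=\Big(\frac1n\sum_{i=1}^n c_i^{2m}\Big)^{1/(2m)},
\qquad
T_n:=s^{(m)}\cdot(\BS_1+\dots+\BS_n).
\]

A vector $\mathbf w\in[0,\infty)^n$ \emph{majorizes} $\mathbf w'\in[0,\infty)^n$ if their coordinates have the same sum and, for each $k$, the $k$ largest coordinates of $\mathbf w$ have a sum at least that of the $k$ largest coordinates of $\mathbf w'$. A function $\Phi$ is \emph{Schur-concave} if $\Phi(\mathbf w)\le\Phi(\mathbf w')$ for all such pairs.

The following is Theorem~2.6 of \cite{pin07}, which contains Theorems~2.2, 2.4 and 2.5 there. We allow every $m>0$, in place of the standing assumption $m\ge1$ of that paper.

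\begin{theorem}[Pinelis]\label{th:main}
For $p\in(0,1)$ and $m>0$, statements \textup{(I)--(VII)} below are equivalent.
\begin{itemize}
\item[\textup{(I)}] $m\ge m_*(p)$.
\item[\textup{(II)}] Whenever $f\in\Fp$, $n\ge2$ and $c_1,\dots,c_n\ge0$,
\[
\E f(c_1\BS_1+\dots+c_n\BS_n)\le\E f(T_n).
\]
\item[\textup{(III)}] Statement \textup{(II)} holds for $n=2$.
\item[\textup{(IV)}] Whenever $f\in\Fp$ and $n\ge2$, the expectation
\[
\E f\big(w_1^{1/(2m)}\BS_1+\dots+w_n^{1/(2m)}\BS_n\big)
\]
is Schur-concave in $(w_1,\dots,w_n)\in[0,\infty)^n$.
\item[\textup{(V)}] Statement \textup{(IV)} holds for $n=2$.
\item[\textup{(VI)}] Let $n\ge1$ and let $X_1,\dots,X_n$ be independent, with $\E X_i\le0$ and $-a_i\le X_i\le b_i$ almost surely (a.s.), where $a_i,b_i>0$ and $b_i/a_i\le q/p$. Then, with $c_i:=\sqrt{a_ib_i}$,
\[
\E f(X_1+\dots+X_n)\le\E f(T_n)\quad\text{for all }f\in\Fp.
\]
\item[\textup{(VII)}] Let $n\ge1$ and let $(S_0,\dots,S_n)$ be a supermartingale for a filtration $(H_i)$, with $S_0\le0$ a.s. Suppose that the differences $X_i:=S_i-S_{i-1}$ satisfy
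\[
-A_{i-1}\le X_i\le B_{i-1},\qquad
\sqrt{A_{i-1}B_{i-1}}\le c_i,\qquad
\frac{B_{i-1}}{A_{i-1}}\le\frac qp
\]
a.s., where $A_{i-1},B_{i-1}$ are positive $H_{i-1}$-measurable r.v.'s and the $c_i$ are constants. Then $\E f(S_n)\le\E f(T_n)$ for all $f\in\Fp$.
\end{itemize}
\end{theorem}

It is convenient to rewrite (I) in terms of
\[
r:=2m-1\qquad\text{and}\qquad\rho:=p+\sqrt{pq}.
\]
Both $(1+p+2p^2)\rho$ and $(1+\rho)(\sqrt{pq}+2p^2)$ expand to $p+p^2+2p^3+(1+p+2p^2)\sqrt{pq}$. Hence $2m_*(p)=1+1/\rho$ for $p\le\frac12$. Since $\rho\le1$ exactly when $p\le\frac12$,
\begin{equation}\label{eq:threshold}
m\ge m_*(p)\iff r\ge1\ \text{ and }\ r\rho\ge1.
\end{equation}

Our argument also applies to the two-tail class
\[
\FF:=\{f\in C^2(\R)\colon f\text{ and }f''\text{ are convex}\}.
\]
The next statement is part of \cite[Theorem~2.10]{pin07}, where it requires a further decomposition result for $\FF$.

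\begin{corollary}\label{cor:two}
If $p\le\frac12$, then \textup{(I)--(V)} remain equivalent when $\Fp$ is replaced by $\FF$.
\end{corollary}

\begin{remark}
The preprint version of \cite[Theorem~2.10]{pin07} also asserts analogues of (VI) and (VII) for $\FF$. In the independent case it assumes $\E X_i=0$ and $\max(b_i/a_i,a_i/b_i)\le q/p$. As stated, these analogues fail for $p<\frac12$. Indeed, for $n=1$, $X_1=-\BS_1$ and $f(x)=(-x)_+^3$, one has $\E f(X_1)=q^2/\sqrt{pq}>p^2/\sqrt{pq}=\E f(T_1)$. Theorem~\ref{th:main} is not affected.
\end{remark}

\section{Proofs}\label{proofs}

\subsection{Statements of lemmas and proofs of the main results}

The r.v.'s $\eta_i:=\sqrt{pq}\,\BS_i$ equal $q$ with probability $p$ and $-p$ with probability $q$. Because $\Fp$ and $\FF$ are invariant under scaling, we may use the $\eta_i$ in place of the $\BS_i$ in (II)--(V). For $0<b<a$ and a continuous function $g$, put
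\[
D(a,b;g):=\int_b^a g-\Big[\Big(\frac ab\Big)^r-1\Big]\Big(q\int_0^b g+p\int_a^{a+b}g\Big).
\]
We need three lemmas, which are proved in Subsection~\ref{lemmas}.

\begin{lemma}\label{lem:deriv}
Let $f\in C^2(\R)$ and $m,\mu>0$. For $t\in[0,\mu]$, put
\[
a:=(\mu+t)^{1/(2m)},\qquad b:=(\mu-t)^{1/(2m)},\qquad
\varphi(t):=\E f(a\eta_1+b\eta_2).
\]
Then, for $0<t<\mu$,
\[
\varphi'(t)=\frac{pq}{2m\,a^r}\,D(a,b;g),
\quad\text{where}\quad g(u):=f''(u-pa-pb).
\]
\end{lemma}

\begin{lemma}\label{lem:chord}
Let $r\ge1$, $r\rho\ge1$ and $0<b<a$. Let $g\colon\R\to[0,\infty)$ be convex and, if $p>\frac12$, also nondecreasing. Then $D(a,b;g)\le0$.
\end{lemma}

\begin{lemma}\label{lem:step}
Let $A,B,c>0$ satisfy $AB\le c^2$ and $B/A\le q/p$. If $-A\le X\le B$ a.s.\ and $\E X\le0$, then $\E f(X)\le\E f(c\,\BS_1)$ for all $f\in\Fp$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We show that
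\[
\text{(I)}\Rightarrow\text{(V)}\Rightarrow\text{(IV)}\Rightarrow\text{(II)}\Rightarrow\text{(VII)}\Rightarrow\text{(VI)}\Rightarrow\text{(III)}\Rightarrow\text{(I)}.
\]

\smallskip\noindent\textbf{(I)$\Rightarrow$(V).}
By symmetry, (V) says that the continuous function $\varphi$ of Lemma~\ref{lem:deriv} is nonincreasing on $[0,\mu]$, for every $f\in\Fp$ and $\mu>0$. Every shift of $f''$ is nonnegative, nondecreasing and convex. So $\varphi'\le0$ on $(0,\mu)$, by \eqref{eq:threshold} and Lemmas~\ref{lem:deriv} and~\ref{lem:chord}.

\smallskip\noindent\textbf{(V)$\Rightarrow$(IV).}
We use Muirhead's classical lemma \cite[Chapter~2, B.1]{MO}: if $\mathbf w$ majorizes $\mathbf w'$, then $\mathbf w'$ is reached from $\mathbf w$ in finitely many steps, each replacing two coordinates $(u,v)$ by $(\lambda u+(1-\lambda)v,\,(1-\lambda)u+\lambda v)$ for some $\lambda\in[0,1]$. At each step, condition on the other $n-2$ summands and apply (V) to the resulting shift of $f$.

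\smallskip\noindent\textbf{(IV)$\Rightarrow$(II).}
The vector $(c_1^{2m},\dots,c_n^{2m})$ majorizes the constant vector with the same sum.

\smallskip\noindent\textbf{(II)$\Rightarrow$(VII).}
For $0\le i\le n$, put
\[
f_i(x):=\E f(x+c_{i+1}\BS_{i+1}+\dots+c_n\BS_n),
\]
so that $f_i\in\Fp$ and $f_n=f$. The expectation $\E f_i(S_i)$ exists in $(-\infty,\infty]$, since $f_i$ is convex and $S_i$ is integrable. Apply Lemma~\ref{lem:step} to the conditional law of $X_i$ given $H_{i-1}$ and the function $f_i(S_{i-1}+\cdot)$. This gives $\E(f_i(S_i)\mid H_{i-1})\le f_{i-1}(S_{i-1})$ a.s. Therefore
\[
\E f(S_n)\le\E f_0(S_0)\le f_0(0)\le\E f(T_n).
\]
The last inequality is (II) if $n\ge2$, and is an equality if $n=1$.

\smallskip\noindent\textbf{(VII)$\Rightarrow$(VI).}
Take $S_i=X_1+\dots+X_i$ with its natural filtration, $A_{i-1}=a_i$ and $B_{i-1}=b_i$.

\smallskip\noindent\textbf{(VI)$\Rightarrow$(III).}
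If $c_1,c_2>0$, take $X_i=c_i\BS_i$, $a_i=c_i\sqrt{p/q}$ and $b_i=c_i\sqrt{q/p}$. Zero weights follow by continuity.

\smallskip\noindent\textbf{(III)$\Rightarrow$(I).}
Fix $\sigma>0$. In Lemma~\ref{lem:deriv}, take $\mu=1$ and
\[
f(x):=\tfrac16(x+2p-1+\sigma)_+^3,
\]
which belongs to $\Fp$. By (III), $\varphi(t)\le\varphi(0)$ on $[0,1]$. The mean value theorem then gives a sequence of points $t\downarrow0$ at which $\varphi'(t)\le0$, that is, $D(a,b;g)\le0$. Along this sequence, $a,b\to1$, $[(a/b)^r-1]/(a-b)\to r$, and $g$ converges uniformly to $g_0(u):=(u-1+\sigma)_+$. Dividing by $a-b$ and passing to the limit, we get
\[
\sigma=g_0(1)\le r\Big(q\int_0^1g_0+p\int_1^2g_0\Big).
\]
For $\sigma\ge1$, the right side is $r(\sigma+p-\frac12)$. Letting $\sigma\to\infty$ gives $r\ge1$, which is (I) if $p\ge\frac12$. If $p<\frac12$, take also $\sigma=\sqrt{p/q}<1$. The right side is then
\[
r\Big(\frac{q\sigma^2}2+p\sigma+\frac p2\Big)=rp(1+\sigma)=r\rho\sigma.
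\]
Thus $r\rho\ge1$, and (I) follows from \eqref{eq:threshold}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
For $p\le\frac12$, Lemma~\ref{lem:chord} does not require $g$ to be monotone. So the proofs of (I)$\Rightarrow$(V)$\Rightarrow$(IV)$\Rightarrow$(II) apply to $\FF$ as they stand. Clearly (II) implies (III), and (III) implies (I) because $\Fp\subseteq\FF$.
\end{proof}

\subsection{Proofs of the lemmas}\label{lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:deriv}]
Put $F(a,b):=\E f(a\eta_1+b\eta_2)$. Averaging first over $\eta_1$ and then over $\eta_2$, we find
\[
\partial_aF=pq\,\E\big[f'(qa+b\eta_2)-f'(-pa+b\eta_2)\big]
=pq\Big(q\int_0^a g+p\int_b^{a+b}g\Big).
\]
Since $g$ depends on $(a,b)$ only through $a+b$, symmetry gives
\[
\partial_bF=pq\Big(q\int_0^b g+p\int_a^{a+b}g\Big),
\qquad\text{whence}\qquad
\partial_aF-\partial_bF=pq\int_b^a g.
\]
Finally, $da/dt=a^{-r}/(2m)$ and $db/dt=-b^{-r}/(2m)$, so that
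\[
2m\,a^r\varphi'(t)=\partial_aF-(a/b)^r\,\partial_bF=pq\,D(a,b;g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chord}]
Write
\[
J:=q\int_0^b g+p\int_a^{a+b}g\ge0.
\]
If $p>\frac12$, then $\int_0^b g\le\int_a^{a+b}g$, so replacing $p$ and $q$ by $\frac12$ does not increase $J$. The hypotheses persist, since $\rho=1$ for $p=\frac12$. We may therefore assume that $p\le q$.

Define $d>0$ by
\begin{equation}\label{eq:d}
q\,d\,(d+a-b)=p\,ab.
\end{equation}
The left side increases from $0$ to $q\,ab$ as $d$ goes from $0$ to $b$, so $d\le b$.

Let $\ell$ be the affine function that agrees with $g$ at $b$ and $a$, and let $z:=(a+b)/2$. By convexity, $g\le\ell$ on $[b,a]$ and $g\ge\ell$ elsewhere. Hence
\[
\int_b^a g\le(a-b)\,\ell(z).
\]
Since also $g\ge0$ on $[0,b-d]$,
\begin{align*}
J&\ge q\int_{b-d}^b\ell+p\int_a^{a+b}\ell\\
&=qd\,\ell\Big(z-\frac{d+a-b}2\Big)+pb\,\ell\Big(z+\frac a2\Big)
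=(qd+pb)\,\ell(z),
\end{align*}
where the terms involving the slope of $\ell$ cancel by \eqref{eq:d}. Put
\[
x:=q(d+a-b)+pa,\qquad y:=qd+pb,
\]
so that $x-y=a-b$. The two bounds combine to give
\begin{equation}\label{eq:ratio}
\int_b^a g\le\Big(\frac xy-1\Big)J.
\end{equation}

It remains to show that $x/y\le(a/b)^r$. By the Cauchy--Schwarz inequality and \eqref{eq:d},
\[
\sqrt{xy}\ge q\sqrt{d(d+a-b)}+p\sqrt{ab}=\rho\sqrt{ab}\ge\sqrt{ab}/r.
\]
Since $r\ge1$, we have $r\sinh\theta\le\sinh(r\theta)$ for $\theta\ge0$. Therefore
\[
\sinh\Big(\frac12\ln\frac xy\Big)=\frac{x-y}{2\sqrt{xy}}
\le r\,\frac{a-b}{2\sqrt{ab}}
=r\sinh\Big(\frac12\ln\frac ab\Big)
\le\sinh\Big(\frac r2\ln\frac ab\Big).
\]
As $\sinh$ is increasing, $x/y\le(a/b)^r$.
\end{proof}

\begin{remark}
Equality holds in \eqref{eq:ratio} for $g(u)=(u-b+d)_+$, and $d\to\sqrt{p/q}$ as $a,b\to1$. This explains the choice of $f$ and $\sigma$ in the proof of (III)$\Rightarrow$(I).
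\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $Y$ be a zero-mean r.v.\ with values $-A$ and $B$, so that $\E Y^2=AB\le c^2$. Let $L$ be the affine function that agrees with $f$ at $-A$ and $B$. It is nondecreasing and dominates $f$ on $[-A,B]$, so
\[
\E f(X)\le L(\E X)\le L(0)=\E f(Y).
\]

Let $u:=-c\sqrt{p/q}$ and $v:=c\sqrt{q/p}$ be the two values of $c\,\BS_1$. Since $B^2=AB\cdot(B/A)\le v^2$, we have $Y\le v$. By Taylor's formula,
\[
f(x)=f(u)+f'(u)(x-u)+R(x)(x-u)^2,
\]
where $R(x):=\int_0^1(1-s)f''(u+s(x-u))\,ds$ is nonnegative and nondecreasing in $x$. Hence the quadratic
\[
Q(x):=f(u)+f'(u)(x-u)+R(v)(x-u)^2
\]
dominates $f$ on $(-\infty,v]$ and agrees with $f$ at $u$ and $v$. Consequently,
\begin{align*}
\E f(Y)\le\E Q(Y)&=Q(0)+R(v)AB\\
&\le Q(0)+R(v)c^2=\E Q(c\,\BS_1)=\E f(c\,\BS_1).\qedhere
\end{align*}
\end{proof}

\end{document}
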